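# Baker's Decomposition of $H$-Minor-Free Graphs without the Structure Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract** For every $p$, the vertices or edges of an $H$-minor-free graph can be split into $p$ sets so that deleting any one set leaves treewidth $\mathcal O_H(p)$. Tazari (2010) showed that one explicit algorithm finds such a partition in time $\mathcal O_H(n^{\mathcal O(1)})$, and that each vertex can be kept incident with boundedly many of the edge sets.

We give a short proof of this theorem in full. The earlier proofs known to us, even of existence alone, rest on the Robertson–Seymour structure theorem. Ours uses only Menger's theorem, the linear grid theorem, and the decomposition of arbitrary graphs into unbreakable bags. It needs no surfaces, vortices, flat walls or minor testing.

**Keywords:** Graph Minors; Baker's Approach; Treewidth; Layerings; Parameterized Complexity.

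## 1 Introduction

Baker's approach [1] starts from a simple fact. If the breadth-first search (BFS) layers of a planar graph are labeled cyclically with $p$ labels, then deleting any one label leaves treewidth $\mathcal O(p)$. Many approximation schemes need nothing more than such a partition.

DeVos et al. [7] proved that these partitions exist in all $H$-minor-free graphs, and Demaine et al. [6] computed them in time $n^{\mathcal O_H(1)}$. Tazari [20] removed $H$ from the exponent, using a decomposition algorithm of Dawar et al. [4] that builds on work of Grohe [12]. Faster algorithms for the Robertson–Seymour decomposition [13,14] offer another route. All of these arguments depend on the structure theorem [19].

**A Proof from Grids**. We prove the vertex and edge versions of Tazari's result [20, Theorems 6 and 7] together, from two published tools. One is the linear grid theorem of Demaine and Hajiaghayi [5], in the algorithmic form of Kawarabayashi and Kobayashi [16], whose proof avoids the structure theorem. The other is a tree decomposition of Cygan et al. [3] that applies to all graphs. Neither says anything about layerings or apex vertices.

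**Earlier Work without the Structure Theorem**. The closest work is Dvořák's Baker game [8], which iterates layerings and vertex deletions; see also Illingworth et al. [15]. Iteration gives *nearly* disjoint deletion sets. It cannot by itself give disjoint ones: it also works for three-dimensional grids with diagonals, and these cannot be split into two parts of bounded treewidth [2].

**Borrowed Ideas**. That a large grid within few BFS layers forces an apex-like minor goes back to Eppstein [9]. Building a clique minor from jumps over a grid is familiar from the flat wall theorem [17], and rerouting linkages into grids is standard; see e.g. [18]. Companions of bags come from [4], and our final labeling adapts [6,7,20]. The new ingredient, to our knowledge, is in Section 3.3: we keep far-apart copies of every obstruction found, and run the search from two sides.

**Organization**. Section 2 fixes notation and states the two tools. Section 3 contains the proof, and Section 4 discusses its limits.

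## 2 Preliminaries

Let $h=\max\{|V(H)|,3\}$, so that $H$-minor-free graphs are $K_h$-minor-free. Constants hidden in $\mathcal O_h$ are computable from $h$. *FPT-time* means a computable function of $h$ times a polynomial of absolute degree in the size of the graph and the other numerical parameters. Disjoint always means vertex-disjoint.

**Layerings**. A *layering* is a map $f$ from the vertices to $\mathbb Z$ with $|f(u)-f(v)|\le1$ for every edge $uv$. A *$q$-window* is the preimage of $q$ consecutive integers.

**Grids**. A *grid model* $\Gamma$ is an array of disjoint connected vertex sets $\Gamma(i,j)$, called *cells*, with an edge between any two cells that are consecutive in a row or column. We identify rows, columns and $\Gamma$ itself with the unions of their cells. A set of cells is *$d$-scattered* if

- each has at least $d$ rows above it, $d$ rows below it, and $d$ columns on either side; and
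- any two have at least $d$ columns strictly between them.

**Theorem 1 (Kawarabayashi and Kobayashi [16]).** *There are $\gamma=h^{\mathcal O(h^2)}$ and an algorithm that, given a $K_h$-minor-free graph $F$ and an integer $k$, outputs a tree decomposition of width at most $\gamma k$ or a $k\times k$ grid model. Its running time is polynomial in $|V(F)|$ and $\gamma k$.*

An algorithm with better constants, but based on the structure theorem, appears in [11].

**Tree Decompositions**. In a rooted tree decomposition with bags $\beta(t)$, let $\sigma(t)$ be the intersection of $\beta(t)$ with its parent bag, or $\emptyset$ at the root. Let $\alpha(t)$ be the union of the bags at and below $t$, minus $\sigma(t)$. The decomposition is *compact* if, for each non-root $t$, the set $\alpha(t)$ is connected and has neighborhood $\sigma(t)$.

The *torso* of a bag arises by making its intersection with each neighboring bag a clique. The treewidth of a graph is at most the largest treewidth of a torso.

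A set $X$ is *$m$-connected in $G$* if any two subsets of $X$ of equal size $\ell\le m$ are joined by $\ell$ disjoint paths of $G$.

**Theorem 2 (Cygan et al. [3]).** *Given a connected graph $G$ and $m\ge2$, one can compute in time $2^{\mathcal O(m\log m)}n^{\mathcal O(1)}$ a compact tree decomposition in which $|\sigma(t)|<m$ and $\beta(t)$ is $m$-connected in $G$ for all $t$.*

The statement in [3] is that, for $1\le i<m$, no separation of order at most $i$ has more than $i$ vertices of a bag on each side. Menger's theorem gives the form above.

**Companions**. The *companion* $F_t$ is $G[\beta(t)]$ together with a *hat vertex* for each child $s$ of $t$, adjacent exactly to $\sigma(s)$. It is a minor of $G$, obtained by contracting each $\alpha(s)$. Hat vertices are pairwise nonadjacent and have degree less than $m$.

## 3 Partitioning $H$-minor-free graphs

We prove the following theorem. Parts are allowed to be empty.

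**Theorem 3 (Tazari [20]).** *For every graph $H$ there are constants $c_H,d_H$ such that, for every $p\ge1$, every $H$-minor-free graph $G$ has partitions $V_0,\dots,V_{p-1}$ of its vertices and $E_0,\dots,E_{p-1}$ of its edges with these properties:*

1. *$G-V_i$ and $G-E_i$ have treewidth at most $c_Hp$ for every $i$;*
2. *every vertex is incident with edges from at most $d_H$ of the sets $E_i$.*

*One explicit uniform algorithm finds the partitions in time $\mathcal O_H(n^{\mathcal O(1)})$, independently of $p$.*

The plan is to run BFS in each companion. If a window contains a large grid, then many search paths leaving the grid meet in one vertex (Section 3.1). We delete this vertex and try again. Each deletion is recorded by a small grid attached to the deleted vertex, and $h$ disjoint records force a $K_h$ minor (Section 3.2).

To keep a new record disjoint from the old ones, we start the search at the old ones. This leaves their own vicinity uncontrolled. We therefore keep two distant sets of records and search the vicinity of one from the other (Section 3.3).

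### 3.1 Forests That Jump over a Grid

We first move a grid away from a set that meets few of its cells.

**Lemma 4.** *Let a vertex set $Z$ meet at most $z$ cells of a grid model $\Gamma$, and let $N$ of these cells be $(d+z+1)$-scattered. Then we can find in polynomial time a grid model $\Gamma'\subseteq\Gamma-Z$ with $d$-scattered cells $C_1,\dots,C_N$, and distinct vertices $x_1,\dots,x_N\in Z$ such that $x_s$ has a neighbor in $C_s$. If the given cells lie in one row, so do $C_1,\dots,C_N$.*

*Proof.* Call a row or column *clean* if it misses $Z$. All but at most $z$ rows and $z$ columns are clean. The model $\Gamma'$ has one cell for each clean row $i$ and clean column $j$. This cell consists of $\Gamma(i,j)$, the cells to its right before the next clean column, and the cells below it before the next clean row.

Let $\Gamma(i,j)$ be the $s$-th given cell. Let $i'<i$ and $j'<j$ be the nearest clean row and column, and let $C_s$ be the new cell at $(i',j')$. It contains $\Gamma(i,j')$. The cells $\Gamma(i,j'+1),\dots,\Gamma(i,j)$ lie in no clean row or column, so they are still unused. Walk from $\Gamma(i,j')$ through these cells to a first vertex $x_s\in Z$, and add the vertices preceding $x_s$ to $C_s$.

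Any two given cells have at least $d+1$ clean columns between them, and each has at least $d+1$ clean rows or columns in each of the four directions. Hence the walks are disjoint and the cells $C_s$ are $d$-scattered. Finally, $i'$ depends only on $i$. □

**Lemma 5.** *Let $\Gamma$ be a grid model and $T$ a forest with at most $c$ components in a $K_h$-minor-free graph, and let $d\ge h$ and $y\ge2$. Suppose that $T$ meets at most $z$ cells, and that at least $c+yh^2$ of these are $(d+z+1)$-scattered. Then we can find in polynomial time*

1. *a grid model $\Gamma'\subseteq\Gamma-V(T)$ with $y$ cells that are $d$-scattered; and*
2. *a vertex $a$ and $y$ paths of positive length in $T$, called legs, that start at $a$, are otherwise disjoint, and end at neighbors of these $y$ cells, one leg for each cell.*

*If the given cells lie in one row, so do the $y$ cells.*

*Proof.* Apply Lemma 4 with $Z=V(T)$, mark the vertices $x_s$, and root each component of $T$. Repeatedly choose a lowest vertex $v$ whose subtree contains at least two marks. The subtree of each child of $v$ contains at most one mark. If $y$ of these subtrees contain a mark, we are done with $a=v$. Otherwise the subtree of $v$ has at most $y$ marks. Record a path joining two of them and delete this subtree.

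Suppose the process ends without finding $a$. At most $c$ marks remain, so we have recorded at least $h^2$ disjoint paths. Assign one to each pair $\{\mu,\nu\}\subseteq\{1,\dots,h\}$, and label the cells $C_s$ belonging to its two ends with $\mu$ and $\nu$.

Now route $h$ disjoint *lanes* of cells from left to right through $\Gamma'$. In the column of a cell in row $i$ with label $\mu$, lanes $1,\dots,h$ occupy rows $i-\mu+1,\dots,i-\mu+h$. Between two such columns there are at least $h$ others, which suffice to shift the lanes by any amount. To move up, the top lane turns in the first of them, the next lane in the second, and so on. Moving down is symmetric.

Every labeled cell lies on the lane with its label. So the recorded paths, which avoid $\Gamma'$, join all pairs of lanes. This gives a $K_h$ minor, a contradiction. □

### 3.2 Bounding the Number of Hubs

Set $m_h=h$ and $m_j=3h\,m_{j+1}^2$ for $1\le j<h$, and fix $m=m_1$ from now on.

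A *patch* is a grid model with $m$ columns and rows $-m,\dots,m$, together with an outside vertex, its *hub*, that has a neighbor in every cell of row $0$. The hub is not counted as a vertex of the patch. A family of patches is *disjoint* if the patches are pairwise disjoint and none contains a hub of the family. Patches may share a hub.

**Lemma 6.** *Let $X$ be $m$-connected in $G$. Suppose that $G$ has a disjoint family of $h$ patches with distinct hubs, and that in each of their columns the cell in row $1$ or the cell in row $2$ meets $X$. Then $G$ has a $K_h$ minor.*

*Proof.* A *band* is a set of consecutive columns of a patch. For $j=1,\dots,h$ we construct $h-j+1$ disjoint bands of width $m_j$, from different patches and avoiding all hubs. One band is *active*. It retains only rows $0,\dots,m$, and its cells in row $0$ have been enlarged so that each is adjacent to the same $j$ hubs. The other bands are unmodified and belong to the other $h-j$ hubs.

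For $j=1$, take the given patches and make any one of them active. For $j=h$, the hubs and the active cells in row $0$ give a $K_{h,h}$ minor, and hence a $K_h$ minor. It remains to pass from $j<h$ to $j+1$.

Put $u=m_{j+1}$ and $\ell=2hu$, so that $\ell+h\le m_j\le m$. Choose vertices of $X$ in $\ell+h$ different active columns and in $\ell+h$ different inactive columns. Join the two sets by disjoint paths and discard those containing a hub. Thus there are $\ell$ disjoint paths that avoid the hubs, start in distinct active columns, and end in distinct inactive columns.

Take such a system of minimum total length. Every column it meets contains the start or end of a path, since otherwise some path could be cut short at that column. So the system meets at most $\ell$ columns of each band. As $m_j\ge(\ell+1)u$, we can choose in each band $u$ consecutive columns that it avoids.

Some inactive band $B$ contains the ends of $2u$ of the paths. Let $Y$ be the subgraph induced by

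- these $2u$ paths and the columns in which they start and end;
- rows $1,\dots,m$ of the active band; and
- rows $-m,\dots,-1$ of $B$.

In each chosen active column, pick a vertex in row $1$ with a neighbor in the column's cell in row $0$. Call this set $S$. Define $S'$ likewise from row $-1$ of the chosen columns of $B$.

Consider any set of fewer than $u$ vertices. In each of the two bands, it misses a chosen column and one of the rows included in $Y$. It also misses one of the $2u$ paths together with both of its end columns, because a vertex lies on at most one path and in at most one column. The parts of these sets within $Y$ connect $S$ to $S'$. By Menger's theorem, $Y$ contains $u$ disjoint $S$–$S'$ paths.

The graph $Y$ avoids the hubs, row $0$ of the chosen active columns, rows $0,\dots,m$ of the chosen columns of $B$, and the chosen columns of all other bands. Add each $S$–$S'$ path, together with the row-$0$ cell at its start, to the row-$0$ cell of $B$ at its end. The chosen columns of $B$, restricted to rows $0,\dots,m$, form the new active band. Restrict the other inactive bands to their chosen columns. □

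**Corollary 7.** *Let $G$ be connected and $K_h$-minor-free, and decompose it by Theorem 2. No companion $F_t$ contains a disjoint family of $h$ patches with distinct hubs.*

*Proof.* A hub has degree at least $m$, so it is not a hat vertex. Hat vertices are pairwise nonadjacent, so of any two adjacent cells at least one meets $\beta(t)$. Replace each hat vertex by its set $\alpha(s)$ and apply Lemma 6 with $X=\beta(t)$. □

### 3.3 Searching from Two Sides

Fix $q\ge1$. We say that a vertex set $U$ *sees* a vertex set $W$ in a graph if $U\cap W=\emptyset$ and there is a vertex $r$ with the following property: every vertex of $W$ is joined to $U\cup\{r\}$ by a path of the graph that has at most $2q$ vertices in $W$.

**Lemma 8.** *Let $U_1,U_2$ be possibly empty vertex sets at distance more than $q$ in a connected graph. We can find in polynomial time a layering in which every $q$-window is seen by $U_1$ or by $U_2$.*

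*Proof.* If some $U_i$ is empty, use the distance from an arbitrary vertex $r$. Otherwise put $g(v)=\operatorname{dist}(v,U_1)$. Let $D$ be the union of those components of the subgraph induced by $\{v:g(v)>q\}$ that meet $U_2$. Then $U_2\subseteq D$. Define

$$f(v)=\begin{cases}g(v)-q&\text{if }v\in D,\\ 1-\operatorname{dist}(v,D)&\text{if }v\notin D.\end{cases}$$

The map $f$ is positive exactly on $D$. A vertex of $D$ with a neighbor outside $D$ has $g=q+1$ and $f=1$, and that neighbor has $f=0$. So $f$ is a layering. Let $W$ be a $q$-window.

If $W$ avoids $D$, follow a shortest path to $D$ and continue inside $D$ to $U_2$. This shows that $U_2$ sees $W$.

If $W\subseteq D$, then $g$ takes at most $q$ values on $W$, all positive. If $W$ meets both $D$ and its complement, then $f\le q-1$ on $W\cap D$. Moreover, each vertex of $W\setminus D$ is within distance $q-1$ of a vertex with $g=q+1$. Hence $2\le g\le2q$ on $W$. In both cases, shortest paths to $U_1$ show that $U_1$ sees $W$. □

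We may assume that every patch comes with a spanning tree of maximum degree at most $5$. Indeed, fix an edge for each required adjacency. Each cell is incident with at most five of these edges, and we shrink it to a minimal tree containing their ends. The trees and the fixed edges between cells form a connected graph of maximum degree at most $5$.

For $0\le j\le h$, a *$j$-system* in a graph $F$ consists of a vertex set $A$, distinct vertices $a_1,\dots,a_j\in A$, and a disjoint family of patches such that

1. each $a_i$ is the hub of exactly $4^{h-j}$ patches, and there are no other patches; and
2. no path of length at most $q$ in $F-A$ joins two different patches.

The patches may meet $A$. A *half* of the system is the union of half of the patches of each hub.

**Lemma 9.** *There is $k=\mathcal O_h(q)$ with the following property. Let $F$ be $K_h$-minor-free. Suppose we are given a $j$-system with $j<h$, a half $U$ that sees a set $W\subseteq V(F)\setminus A$ in $F-A$, and a $k\times k$ grid model $\Gamma\subseteq W$. Then we can find in FPT-time a $(j+1)$-system in which $A$ has grown by $\mathcal O_h(q)$ vertices.*

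*Proof.* A system has at most $c_0=h4^h$ patches. Define the constants

$$b=c_0+7h^2,\qquad L=4^h+2b,\qquad y=Lm+c_0,\qquad N=c_0+1+yh^2,$$

and the following quantities, which are $\mathcal O_h(q)$:

$$z=2qN,\qquad z'=b(q+1),\qquad d=m+h+z'+1,\qquad k=(N+1)(d+z+2).$$

Discard all patches outside $U$.

*Step 1: finding a new hub.* Choose $N$ cells in one row of $\Gamma$ that are $(d+z+1)$-scattered. From a vertex of each, take a path to $U\cup\{r\}$ as in the definition of seeing. Extend the spanning trees of the old patches to a spanning forest $T$ of the union of these trees and paths. Then $T$ has at most $c_0+1$ components. Since $U$ avoids $W$, the forest meets at most $z$ cells.

Lemma 5 gives a grid model $\Gamma'\subseteq W\setminus V(T)$ and a vertex $a$ with $y$ legs, which lead to $d$-scattered cells in one row. The old hubs lie in $A\setminus U$, so neither $T$ nor $\Gamma'$ contains one. In particular, $a$ is not an old hub.

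Discard the old patch containing $a$, if there is one, and let $U'$ be the union of the remaining old patches. Each of them meets at most one leg, since $T$ is a forest containing its spanning tree. So there are $Lm$ legs that avoid $U'$. Add each of these, without $a$, to its cell. The resulting grid model $\Gamma''$ avoids $U'$, the old hubs and $a$. It has $Lm$ *special* cells adjacent to $a$, which are $d$-scattered and lie in one row.

Split the special cells from left to right into $L$ groups of $m$. For each group, take the columns from its first to its last cell, restricted to the rows within distance $m$ of the special row. Merge each column without a special cell into the nearest column to its left that has one. This gives $L$ disjoint *new* patches with hub $a$. Cells of $\Gamma''$ that meet distinct new patches, one for each, are $(h+z'+1)$-scattered.

*Step 2: separating the patches.* Greedily collect a maximal set of disjoint paths of length at most $q$ in $F-A-a$, subject to two rules:

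- each path starts in a new patch and ends in another new patch or in $U'$, and only its last vertex may lie in $U'$;
- each new patch contains an end of at most one path.

Suppose we collect $b$ paths, and let $b'$ of them have both ends in new patches. Together with the spanning trees of the patches in $U'$, they form a forest of maximum degree at most $6$ with at most $c_0+b'$ components. This forest meets at most $z'$ cells of $\Gamma''$. Among them are the $b+b'=(c_0+b')+7h^2$ cells containing ends of the paths, which are $(h+z'+1)$-scattered. Lemma 5, applied with seven legs, gives a vertex of degree at least $7$ in the forest. This is a contradiction.

So fewer than $b$ paths are collected. Add $a$ and their vertices to $A$, and discard the new patches that contain one of their ends. At least $L-2b=4^h$ new patches remain. By maximality, they are at distance more than $q$ in $F-A$ from each other and from $U'$. The old patches remain far apart because $A$ has only grown. Each old hub keeps at least $4^{h-j}/2-1\ge4^{h-j-1}$ patches. Discarding any surplus gives a $(j+1)$-system. □

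**Lemma 10.** *For a companion $F$ as in Corollary 7, we can find in FPT-time a set $A$ of size $\mathcal O_h(q)$ and a layering of $F-A$ whose $q$-windows induce graphs of treewidth $\mathcal O_h(q)$.*

*Proof.* Start with the empty $0$-system. Given a $j$-system with $j<h$, split it into two complementary halves $U_1,U_2$. Apply Lemma 8 to each component of $F-A$, with $U_1,U_2$ restricted to that component. Run Theorem 1 on every nonempty window of every component, with $k$ from Lemma 9.

If all runs return tree decompositions, we are done. Otherwise Lemma 9 gives a $(j+1)$-system, and we repeat. By Corollary 7 there is no $h$-system, so we succeed within $h$ rounds. □

### 3.4 Labeling the Vertices and Edges

*Proof of Theorem 3.* We may assume that $G$ is connected. We may also assume $p<n$, since otherwise we can put everything into one part.

Compute the decomposition of Theorem 2. Apply Lemma 10 to each companion $F_t$ with $q=2p+2$. This gives a set $A_t$ and a layering $f_t$ whose $q$-windows have treewidth at most some $w=\mathcal O_h(p)$. Let $S_t$ consist of $\sigma(t)$, the set $A_t\cap\beta(t)$, and all neighbors of hat vertices in $A_t$. Then $|S_t|=\mathcal O_h(p)$. The *level* of $v\in\beta(t)\setminus S_t$ is $\lfloor f_t(v)/2\rfloor$.

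Each vertex $v$ has a unique *home* $t$ with $v\in\beta(t)\setminus\sigma(t)$. Label $v$ with $0$ if $v\in S_t$, and with its level modulo $p$ otherwise. Order the vertices by a pre-order of their homes. Within a home $t$, put the vertices of $S_t$ first and the others by increasing level. Give each edge the label of its earlier end.

Let $V_i$ and $E_i$ be the label classes. They are computed in time $\mathcal O_h(n^{\mathcal O(1)})$. Since $G-V_i$ is a subgraph of $G-E_i$, the treewidth bound need only be proved for the latter.

*Incidences.* Let $v$ have home $t$. Every earlier neighbor $u$ of $v$ shares a bag with $v$ and has its home at or above $t$, so $u\in\beta(t)$. Either $u\in\sigma(t)$, or $u\in S_t\setminus\sigma(t)$ has label $0$, or the level of $u$ equals that of $v$ or is one less. Edges to later neighbors carry the label of $v$. Hence $v$ is incident with at most $d_H=m+2$ edge labels.

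*Treewidth.* Fix $i$, and delete each vertex of $V_i$ from all bags except its home bag. An edge outside $E_i$ has its earlier end outside $V_i$, so it still lies in the home bag of its later end. We thus have a tree decomposition of $G-E_i$, in which the bag of a node $s$ meets its parent bag in $\sigma(s)\setminus V_i$. Let $G_t$ be the torso at $t$.

An edge of $G_t-S_t$ is either an edge of $G-E_i$, or joins two vertices outside $V_i$ that are adjacent to a common hat vertex outside $A_t$. In both cases its ends have distance at most $2$ in $F_t-A_t$, so their levels differ by at most $1$. If the levels differ, the lower end is the earlier one, and in both cases it is not in $V_i$. So no edge of $G_t-S_t$ joins a level congruent to $i$ modulo $p$ to the next level.

Consequently each component $C$ of $G_t-S_t$ spans at most $p$ consecutive levels. Together with its adjacent hat vertices, it lies in a $q$-window of $f_t$. Take a tree decomposition of width at most $w$ of the subgraph of $F_t$ induced by these vertices, and replace each hat vertex by its fewer than $m$ neighbors in $C$. This is a tree decomposition of $C$. Therefore

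$$\operatorname{tw}(G-E_i)\le\max_t\operatorname{tw}(G_t)\le m(w+1)+\max_t|S_t|=\mathcal O_h(p).\qquad\square$$

## 4 Conclusion

The applications in [20] that use only the partition are now independent of the structure theorem. These include the 2-approximation for coloring $H$-minor-free graphs and the two guess-and-conquer theorems. The approximation scheme for dominating set and the results on odd minors need more than the partition, and we have not reproved them.

We do not improve the exponent of $n$. Our constants are doubly exponential in $h$, whereas the structure theorem is now known with polynomial bounds [10]. The largest loss is the repeated squaring in Lemma 6, and it would be interesting to avoid it.

## References

1. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
2. E. Berger, Z. Dvořák, S. Norin. Treewidth of grid subgraphs. *Combinatorica* 38, 2018.
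3. M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Trans. Algorithms* 17, 2021. arXiv:1810.06864.
4. A. Dawar, M. Grohe, S. Kreutzer. Locally excluding a minor. *LICS* 2007.
5. E. D. Demaine, M. Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. *Combinatorica* 28, 2008.
6. E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. *FOCS* 2005.
7. M. DeVos, G. Ding, B. Oporowski, D. P. Sanders, B. Reed, P. Seymour, D. Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. *J. Combin. Theory Ser. B* 91, 2004.
8. Z. Dvořák. Baker game and polynomial-time approximation schemes. *SODA* 2020. arXiv:1901.01797.
9. D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica* 27, 2000.
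10. M. Gorsky, M. T. Seweryn, S. Wiederrecht. Polynomial bounds for the graph minor structure theorem. arXiv:2504.02532, 2025.
11. M. Gorsky, G. Stamoulis, D. M. Thilikos, S. Wiederrecht. Catching rats in $H$-minor-free graphs. arXiv:2506.22857, 2025.
12. M. Grohe. Local tree-width, excluded minors, and approximation algorithms. *Combinatorica* 23, 2003.
13. M. Grohe, K. Kawarabayashi, B. Reed. A simple algorithm for the graph minor decomposition: logic meets structural graph theory. *SODA* 2013.
14. M. Hajiaghayi, M. JafariRaviz. Graph minor decomposition in almost-linear time. arXiv:2612.02453, 2026.
15. F. Illingworth, N. Karol, C.-H. Liu, P. Micek, B. Mohar, S. Norin, R. Steiner, D. R. Wood. Iterated treewidth. arXiv:2612.04784, 2026.
16. K. Kawarabayashi, Y. Kobayashi. Linear min-max relation between the treewidth of $H$-minor-free graphs and its largest grid. *STACS* 2012, LIPIcs 14, 278–289. Journal version: *J. Combin. Theory Ser. B* 141, 2020.
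17. K. Kawarabayashi, R. Thomas, P. Wollan. A new proof of the flat wall theorem. *J. Combin. Theory Ser. B* 129, 2018.
18. D. Marx, P. Seymour, P. Wollan. Rooted grid minors. *J. Combin. Theory Ser. B* 122, 2017.
19. N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89, 2003.
20. S. Tazari. Faster approximation schemes and parameterized algorithms on $H$-minor-free and odd-minor-free graphs. arXiv:1004.3392, 2010.
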